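\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\name}{}
\newtheorem*{stat}{\name}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\NSub}{NSub}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EL}{E}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\go}{\omega}
\newcommand{\eps}{\varepsilon}
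\newcommand{\lb}{\mathord{[}}
\newcommand{\rb}{\mathord{]}}
\newcommand{\flag}{\mathord{!}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\jzs}{$\langle\vee,0\rangle$-semi\-lat\-tice}

\begin{document}

\title[Normal subgroup lattices]{Distributive normal subgroup lattices of
finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all distributive lattices that occur as the normal subgroup
lattice of a finitely presented group. They are the ideal lattices of those
recursively presented distributive join-semilattices with $0$ and $1$ in
which $a\wedge b$ exists, and can be computed, whenever $a\vee b=1$. The same
condition describes the distributive ideal lattices of finitely presented
rings, and the distributive submodule lattices of finitely presented modules
over such rings. This settles the finitely presented case of a representation
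problem raised by E.\,T. Schmidt in 1969.

The group can be chosen in such a way that a prescribed finitely generated
group with solvable word problem embeds into each of its nontrivial
quotients. For the two-element lattice, this is the recently proved
Boone--Higman Conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

Which distributive lattices are lattices of normal subgroups? For finite
lattices the question is due to E.\,T. Schmidt \cite[Problem~5]{Schm}. All of
them occur: H.\,L. Silcock~\cite{Silc} represented them by finite groups, and
P.\,P. P\'alfy~\cite{Palf} by finite solvable groups. The infinite case,
together with its analogue for modules, was taken up by
P.~R\r{u}\v{z}i\v{c}ka, J.~T\r{u}ma, and F.~Wehrung~\cite{RTW}. They proved
that a distributive algebraic lattice can be represented, by a group as well
as by a module, as soon as it has at most $\aleph_1$ compact elements, and
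they found a counterexample at~$\aleph_2$.

The groups of~\cite{RTW} are locally finite, so they are finitely generated
only when they are finite. This leaves the following question untouched.

\begin{all}{FGP}
Which distributive lattices are isomorphic to the normal subgroup lattice of
a finitely presented group?
\end{all}

The usual method for such problems is to impose the required containments
between congruences one at a time and to take a direct limit. It produces
infinitely many relations. Higman's Embedding Theorem trades those for
finitely many, but it does not preserve the lattice of normal subgroups. The
difficulty is already present for the two-element lattice if the group is to
contain a given subgroup. W.\,W. Boone and G.~Higman~\cite{BH} asked in 1974
whether every finitely generated group with solvable word problem embeds into
a finitely presented simple group, and a proof appeared only in 2026, in a
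preprint by OpenAI~\cite{OAI}. Shortly before, F.~Fournier-Facio, X.~Wu, and
M.\,C.\,B. Zaremsky~\cite{FWZ} had introduced a large family of finitely
presented groups with a largest proper normal subgroup.

We give a complete answer to FGP. Say that a \jzs\ $S$ has \emph{comaximal
meets}, if it has a largest element~$1$ and $a\wedge b$ exists whenever
$a\vee b=1$. Say that $S$ satisfies RCM (``recursive comaximal meets'') if, in
addition, $S$ has a recursive presentation in which those meets can be
computed; see Definition~\ref{D:RCM}.

\begin{all}{Main Theorem}
For a distributive algebraic lattice $D$, the following are equivalent:
\begin{itemize}
\item[(i)] $D$ is isomorphic to the normal subgroup lattice of a finitely
presented group.
\item[(ii)] $D$ is isomorphic to the two-sided ideal lattice of a finitely
presented ring.
\item[(iii)] $D$ is isomorphic to the submodule lattice of a finitely
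presented module over a finitely presented ring.
\item[(iv)] The semilattice of compact elements of $D$ satisfies
\textup{RCM}.
\end{itemize}
If these hold and $H$ is a finitely generated group with solvable word
problem, then the group in \textup{(i)} can be chosen to contain a copy
of~$H$ that meets every proper normal subgroup trivially.
\end{all}

So there are two obstructions besides compactness of the unit. One is
recursion-theoretic, as in Higman's Theorem. The other is purely
lattice-theoretic, and it rules out very small lattices
(Example~\ref{Ex:NonRep}). On the positive side, \emph{every recursively
presented bounded distributive lattice, in particular every recursively
presented Boolean algebra, is the lattice of all finitely generated normal
subgroups of a finitely presented group} (Corollary~\ref{C:Latt}). We also
describe the distributive ideal lattices of finitely generated rings
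(Theorem~\ref{T:FinGen}).

The necessity of RCM is easy (Section~\ref{S:Nec}). The converse takes three
steps.
\begin{itemize}
\item[(1)] Represent $D$ by the invariant ideals of a Boolean ring with two
endomorphisms (Section~\ref{S:Bool}). Comaximal meets are used only here.
\item[(2)] Pass from a recursively presented commutative ring with
endomorphisms to a finitely presented ring, without changing the lattice
(Section~\ref{S:Ring}).
\item[(3)] Pass from the ring to a Steinberg group, again without changing
the lattice. This is made possible by tensoring with one fixed finitely
presented simple algebra (Sections~\ref{S:C} and~\ref{S:St}).
\end{itemize}

Several ingredients come from elsewhere. Step~(1) is a semilattice-valued
version of the graph covers used in zero-dimensional dynamics
\cite{GM,Shim}. Step~(2) is closest to~\cite{OAI}, where an algebra is made
to contain a copy of itself through long codes and a fixed point argument,
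and ``selectors'' isolate the terms of a linear combination. Here this is
done over a commutative ring whose equality may be undecidable, by a single
rewriting system, and it is combined with a construction in the style of
J.~Cuntz~\cite{Cuntz} and M.\,V. Pimsner~\cite{Pims}. In Step~(3), the
calculations of Lemma~\ref{L:Corners} appear, for $\St_6$, in~\cite{OAI}.
There the Steinberg kernel is removed by passing to a mapping torus, which
would create unwanted normal subgroups. We prove instead that the kernel is
trivial for all quotients of our ring at once; for the binary Leavitt algebra
over~$\FF$, triviality of the kernel is a result of H.\,V.
Khanh~\cite{Khanh}. Our argument combines the infinite sum trick
(see~\cite{Wago}) with an analogue of the fragmentation of homeomorphisms.
The theorems of \cite{OAI,Khanh} are not used.

\section*{Basic concepts}

Rings are associative and unital, and so are their homomorphisms. An
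\emph{algebra} is an algebra over the two-element field~$\FF$, and tensor
products are taken over~$\FF$. We write $\NSub G$, $\Id R$, $\Sub M$ for the
lattices of normal subgroups, of two-sided ideals, and of submodules, and
$\Conc$ for the semilattice of finitely generated congruences. A normal
subgroup is \emph{finitely generated} if it is the normal closure of a finite
set.

A \jzs\ $S$ is \emph{distributive} if $c\leq a\vee b$ implies that
$c=a'\vee b'$ for some $a'\leq a$ and $b'\leq b$. A distributive algebraic
lattice is isomorphic to the ideal lattice $\Id S$ of its semilattice $S$ of
compact elements, and $S$ is distributive.

A \emph{recursive presentation} of a structure with finitely many operations
is a numbering of its elements by~$\go$ (onto, but not necessarily
one-to-one) such that the operations are given by recursive functions and
equality is recursively enumerable (r.e.). We use Kleene's Recursion Theorem
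in the following form: if $\mathcal{W}_e$ denotes the $e$-th r.e.\ set and
the sets $\mathcal{N}_e$ are r.e.\ uniformly in~$e$, then
$\mathcal{W}_e=\mathcal{N}_e$ for some~$e$; see~\cite{Roge}.

Let $K$ be a commutative ring and let $\Sigma$ be a finite totally ordered
alphabet. Order the words first by length, then lexicographically. A
\emph{rule} $W\to P$ consists of a nonempty word $W$ and a $K$-linear
combination $P$ of smaller words. Fix a set of rules. A word is
\emph{irreducible} if it contains no left side. An \emph{ambiguity} is a
word~$U$ together with two occurrences of left sides that have a letter in
common and cover~$U$. It is \emph{resolvable} if the results of applying the
two rules differ by an element of the $K$-module $I_U$ spanned by all
$X(W-P)X'$, where $W\to P$ is a rule and $X$, $X'$ are words with $XWX'<U$.

\begin{all}{The Diamond Lemma}
If all ambiguities are resolvable, then the irreducible words form a
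$K$-basis of the quotient of $K\langle\Sigma\rangle$ by the relations $W=P$.
\end{all}

This is \cite[Theorem~1.2]{Berg}. Finally, the \emph{Steinberg group}
$\St_4(R)$ has generators $x_{ij}(r)$, for distinct $i,j\in\{1,2,3,4\}$ and
$r\in R$, and relations
\begin{gather*}
x_{ij}(r)x_{ij}(r')=x_{ij}(r+r'),\qquad
[x_{ij}(r),x_{jk}(r')]=x_{ik}(rr')\quad(i\neq k),\\
[x_{ij}(r),x_{kl}(r')]=1\quad(j\neq k,\ i\neq l).
\end{gather*}
It maps canonically onto the group $\EL_4(R)$ generated by the elementary
matrices. We use Whitehead's Lemma, $\diag(g,g^{-1})\in\EL_{2n}(R)$ for
$g\in\GL_n(R)$, and the following result \cite[Theorem~3]{KM}.

\begin{all}{The Krsti\'c--McCool Theorem}
If $R$ is a finitely presented ring, then the group $\St_4(R)$ is finitely
presented.
\end{all}

\section{Comaximal meets}\label{S:Nec}

\begin{definition}\label{D:RCM}
A \jzs\ $S$ \emph{satisfies} RCM, if it has comaximal meets and there are a
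recursive presentation of $S$ and a partial recursive function which, given
any numbers of elements $a$, $b$ with $a\vee b=1$, returns a number of
$a\wedge b$.
\end{definition}

\begin{proposition}\label{P:Nec}
Let $A$ be a finitely presented group, a finitely presented ring, or a
finitely presented module over a finitely presented ring. Then $\Conc A$
satisfies \textup{RCM}.
\end{proposition}

\begin{proof}
In each case, $A$ is finitely presented, on a set $X$ say, in a finitely
based congruence-permutable variety with finitely many operations. Number the
compact congruences by finite lists of pairs of terms. Containment is r.e.,
joins are given by concatenation, and the largest congruence is compact.

Let $a,b\in\Conc A$ with $a\vee b=1$. By permutability, the canonical map
$f\colon A\to A/a\times A/b$ is onto. One can write down a finite
presentation $\langle Y\mid\Phi\rangle$ of the product, with terms $u_x$ in
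$Y$ representing $f(x)$, for $x\in X$. Indeed, juxtapose the presentations of
the two factors. For groups, add commutation relations. For rings, add an
idempotent~$e$, and let $e$ and $1-e$ play the role of the unit for the first
and the second set of generators, respectively.

As $f$ is onto, a search produces terms $v_y$ in $X$ with $f(v_y)=y$, for
$y\in Y$. Let $c$ be the congruence of $A$ generated by the relations $\Phi$
and $x=u_x$ (for $x\in X$), with $v_y$ substituted for each~$y$. Then
$c\subseteq\ker f$. Conversely, $y\mapsto v_y$ defines a homomorphism to
$A/c$ whose composite with $f$ is the canonical projection. Hence
$c=\ker f=a\cap b$.
\end{proof}

\begin{example}\label{Ex:NonRep}
Put two incomparable elements $a$, $b$ on top of the chain~$\go$, and then a
largest element. The resulting semilattice $S$ is distributive and recursive,
but $a\wedge b$ does not exist. So $\Id S$ is the normal subgroup lattice of
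a locally finite group, by~\cite{RTW}, and of no finitely presented group.
\end{example}

\section{Representing distributive algebraic lattices by invariant ideals of
Boolean rings}\label{S:Bool}

For a commutative ring $K$ equipped with finitely many endomorphisms, we
denote by $\Inv K$ the lattice of all \emph{invariant} ideals, that is,
ideals sent into themselves by each of those endomorphisms. Throughout this
section, $S$ is a distributive \jzs\ with comaximal meets.

An \emph{$S$-graph} is a finite directed graph, with loops and multiple edges
allowed, together with a map $\lambda$ from its set $E$ of edges to~$S$ such
that $\lambda(E)=1$. Here, $\lambda(k)$ stands for the join of the labels
$\lambda(\eps)$, $\eps\in k$. A \emph{path} is a sequence of at least two
consecutive edges, and it \emph{carries} $c\in S$ if $c$ lies below all its
labels. We say that $E$ is \emph{connected} if, for all edges $\eps$, $\eta$,
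every $c\leq\lambda(\eps),\lambda(\eta)$ is a finite (possibly empty) join of
elements each of which is carried by a path with first edge $\eps$ and last
edge~$\eta$. By applying this twice and concatenating, we obtain:
\begin{itemize}
\item[$(*)$] If $E$ is connected and
$c\leq\lambda(\eps),\lambda(\zeta),\lambda(\eta)$, then the paths above can
be chosen to pass through~$\zeta$.
\end{itemize}

\begin{definition}
A \emph{refinement} of an $S$-graph $E$ consists of two finite families.
\begin{itemize}
\item[---] \emph{Junctions}. A junction $v$ is given by an element $c_v\in S$
and a path $\eps_v^-\eps_v^+$ of length two carrying~$c_v$. The join of all
the $c_v$ must be~$1$. For a set $I$ of junctions we put
$c_I=\bigvee_{v\in I}c_v$.
\item[---] \emph{Threads}. A thread from a junction $u$ to a junction $v$ is
given by a \emph{label} $c\leq c_u,c_v$ and a path carrying~$c$, with first
edge $\eps_u^+$ and last edge~$\eps_v^-$.
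\end{itemize}
They are subject to the following conditions:
\begin{itemize}
\item[(R1)] For each $\eps\in E$, the labels of the threads through $\eps$
have join~$\lambda(\eps)$.
\item[(R2)] For each partition of the junctions into nonempty sets $I$
and~$J$, the labels of the threads from $I$ to $J$ have join
$c_I\wedge c_J$.
\end{itemize}
The meet in (R2) exists because $c_I\vee c_J=1$. The \emph{refined graph}
$E'$ has the junctions among its vertices. For each thread from $u$ to $v$,
it contains a new path from $u$ to $v$ of the same length, with new interior
vertices, all of whose edges bear the label of the thread.
\end{definition}

\begin{lemma}\label{L:Refine}
Every refined graph is a connected $S$-graph. Furthermore, if $E$ is a
connected $S$-graph, $s\in S$, and $k,l\subseteq E$ with
$\lambda(k)\leq\lambda(l)$, then $E$ has a refinement such that
\begin{itemize}
\item[(R3)] $s$ is the join of the labels of some threads;
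\item[(R4)] every thread that meets $k$ also meets $l$.
\end{itemize}
\end{lemma}

\begin{proof}
By (R1), $\lambda(E')=1$. Let $\eps,\eta\in E'$ and
$c\leq\lambda(\eps),\lambda(\eta)$. The finite joins of elements carried by
paths from $\eps$ to $\eta$ form an ideal of~$S$. Suppose that it omits~$c$,
and extend it to an ideal $P$ maximal with respect to omitting~$c$. By
distributivity, $S\setminus P$ is downward directed. Let $v$ be the end of
the thread containing~$\eps$, and $u$ the origin of the thread
containing~$\eta$. Let $I$ be the set of junctions, including~$v$, that can
be reached from $v$ along threads with labels outside~$P$, and let $J$ be its
complement. If $u\in J$, then $c\leq c_I\wedge c_J$, so by (R2) some thread
from $I$ to $J$ has its label outside~$P$, which is impossible. Hence
$u\in I$, and some path from $\eps$ to $\eta$ has all its labels outside~$P$.
That path carries an element outside~$P$, a contradiction.

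Now let $E$ be connected. Taking $\eps=\eta$, we see that $1$ is a finite
join of elements carried by paths of length two. These are our junctions. For
(R1), write $\lambda(\eps)$ as a join of elements each below some~$c_v$, and
apply $(*)$ to $\eps_v^+,\eps,\eps_v^-$. For (R2), write $c_I\wedge c_J$ as a
join of elements each below both $c_u$ and $c_v$ for some $u\in I$ and
$v\in J$, and apply connectedness to $\eps_u^+,\eps_v^-$. For (R3), decompose
$s$ along the $c_v$ and apply connectedness to $\eps_v^+,\eps_v^-$.

Finally, consider a thread, with label $c$, that contains an edge
$\eps\in k$. Since $c\leq\lambda(l)$, we can write
$c=\bigvee_{\zeta\in l}c'_\zeta$ with $c'_\zeta\leq\lambda(\zeta)$. Apply
$(*)$ to $c'_\zeta$ and $\eps,\zeta,\eps$, and substitute each resulting path
for one occurrence of $\eps$ in the thread. We get finitely many threads,
with the same ends as the old one, each meeting $l$ and containing all the
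old edges, and with labels joining to~$c$. Replacing the old thread by them
preserves (R1)--(R3). Doing this once for each original thread meeting~$k$
yields (R4).
\end{proof}

\begin{theorem}\label{T:Bool}
Let $S$ be a countable distributive \jzs\ with comaximal meets. Then there is
a countable Boolean ring $K$ with two endomorphisms $\alpha^+$, $\alpha^-$
such that $\Inv K\cong\Id S$. If $S$ satisfies \textup{RCM}, then
$\langle K,\alpha^+,\alpha^-\rangle$ can be taken recursively presented.
\end{theorem}

\begin{proof}
A refinement comes with three maps $p,p^+,p^-\colon E'\to E$. If a thread
from $u$ to $v$ has path $\eps_1\cdots\eps_t$, put $\eps_0=\eps_u^-$ and
$\eps_{t+1}=\eps_v^+$. For the copy $x\in E'$ of $\eps_i$, put $p(x)=\eps_i$
and $p^{\pm}(x)=\eps_{i\pm1}$. Then $p^-(x)p(x)p^+(x)$ is a path
carrying~$\lambda(x)$. Moreover,
\begin{equation}\label{Eq:Consec}
p^+(x)=p(y)\text{ and }p^-(y)=p(x),\text{ for consecutive edges }
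x,y\text{ of }E'.
\end{equation}

Let $E_0$ be a single loop with label~$1$, and obtain $E_{n+1}$ from $E_n$ by
Lemma~\ref{L:Refine}. Let $K$ be the direct limit of the powerset rings of
the $E_n$ under the maps~$p^{-1}$. By (R1), the labels induce a map
$\lambda\colon K\to S$ preserving $\vee$ and~$0$. We arrange the construction
so that every $s\in S$ is treated at some stage, and so is (after pulling
back) every pair $k,l\subseteq E_n$ with $\lambda(k)\leq\lambda(l)$.

By \eqref{Eq:Consec}, $p\circ p^{\pm}=p^{\pm}\circ p$ as maps from $E_{n+2}$
to~$E_n$. So the maps $(p^{\pm})^{-1}$ induce endomorphisms $\alpha^{\pm}$
of~$K$, and $\lambda(\alpha^{\pm}(k))\leq\lambda(k)$ for all $k\in K$. Hence
$J\mapsto\lambda^{-1}[J]$ sends $\Id S$ to $\Inv K$. It is an
order-embedding, because $\lambda$ is onto by (R3).

To see that it is surjective, it suffices to show that if
$\lambda(k)\leq\lambda(l)$, then every invariant ideal $I$ containing $l$
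contains~$k$. Let $k$, $l$ be treated in the passage from $E_n$ to $E_{n+1}$.
If $x$, $y$ are successive edges of $E_{n+1}$ within one thread, then $y$ is
the only successor of $x$ and $x$ is the only predecessor of~$y$. Thus
$\{x\}\leq\alpha^+(\{y\})$ and $\{y\}\leq\alpha^-(\{x\})$. Therefore, $I$
contains every thread of which it contains one edge, and $k\in I$ by (R4).

If $S$ satisfies RCM, then the pairs to be treated can be enumerated, and the
conditions defining a refinement with (R1)--(R4) are r.e. So each $E_{n+1}$
can be found by a search. Two subsets define the same element of $K$ if{f}
their pullbacks agree at some level, which is an r.e.\ condition.
\end{proof}

\section{Representing lattices of invariant ideals as ideal lattices of
finitely presented algebras}\label{S:Ring}

This section is devoted to the proof of the following result.

\begin{theorem}\label{T:Ring}
Let $\langle K,\alpha_2,\dots,\alpha_m\rangle$ be a recursively presented
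commutative algebra with endomorphisms, and let $H$ be a finitely generated
group with solvable word problem. Then there are a finitely presented algebra
$A$ containing $K$ and a homomorphism from $H$ to the group of units of $A$
such that:
\begin{itemize}
\item[(i)] $J\mapsto J\cap K$ is an isomorphism from $\Id A$ onto $\Inv K$.
\item[(ii)] For each $J\in\Id A$, the center of $A/J$ is contained in
$K/(J\cap K)$.
\item[(iii)] For each proper ideal $J$, the map $H\to A/J$ is one-to-one.
\end{itemize}
\end{theorem}

We put $\alpha_0=\alpha_1=\mathrm{id}_K$, and we let $j$ range over
$\{0,\dots,m\}$. Let $\Sigma=\{\mathtt{L},\mathtt{R},\mathtt{0},\mathtt{1}\}$,
totally ordered with $\mathtt{0}<\mathtt{1}$. Put
$F=\FF\langle\Sigma\rangle$, and let $\mathcal{W}_e$ be the $e$-th r.e.\
subset of~$F$. We shall attach to each $e$ a set $\mathcal{R}_e$ of rules
over~$K$, and choose $e$ afterwards.

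\subsection*{The machine}
From $e$ one can compute a deterministic Turing machine that enumerates
$\mathcal{W}_e$ in the following way. It starts on the first cell of a blank
one-sided tape and runs forever. Let $Y$ be the finite set of possible cell
contents, where the content of the scanned cell includes the state. Among
them are the blank~$\square$, a separator~$\#$, a copy $\bar a$ of each
$a\in\Sigma$, and a content $\flag$ that signals a ``printing'' state.
Whenever $\flag$ occurs on the tape, the tape reads
\begin{equation}\label{Eq:Print}
\flag\,\bar w_1\#\bar w_2\#\cdots\bar w_k\#\square\square\cdots,
\quad\text{with }w_i\in\Sigma^*\text{ and }w_1+\dots+w_k\in\mathcal{W}_e,
\end{equation}
and every element of $\mathcal{W}_e$ is printed at some time. Let $\gamma_N$
be the word formed by the first $N+1$ cells at time~$N$; the other cells are
then blank. The next content of a cell is a function $T(y,y',y'')$ of the
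contents of its left neighbor, itself, and its right neighbor. For the first
cell we use a marker $\lb$ in place of~$y$.

\subsection*{The symbols}
A \emph{symbol} is a word $\mathtt{L}w\mathtt{R}$ with
$w\in\{\mathtt{0},\mathtt{1}\}^*$. If two products of symbols overlap, or one
occurs in the other, then they do so along whole symbols. Choose, recursively
in~$e$, a large integer $\ell$ and pairwise distinct symbols with the
following names:
\begin{itemize}
\item[---] $a^{(j)}$, for $a\in\Sigma$, of length $\ell$, with
$a\mapsto a^{(j)}$ order-preserving for each~$j$;
\item[---] the elements of $Y$ and two markers $\lb$ and $\rb$, of length
$\ell+1$ and beginning with $\mathtt{L1}$;
\item[---] the \emph{heads} $\mathsf{f}$, $(y,y')$ for $y,y'\in Y$, and
$\xi_j^i$ for $i<4$, of length $\ell+2$ and beginning with $\mathtt{L0}$;
\item[---] finitely many monoid generators of $H$, of length $\ell+3$;
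\item[---] $\mathsf{k}_n$ for $n<\go$, $\su_w$ for $w\in\Sigma^*$, and $\sv$,
all of them longer.
\end{itemize}
Let $\varphi_j$ be the ring endomorphism of $K\langle\Sigma\rangle$ that
extends $\alpha_j$ and sends each $a\in\Sigma$ to~$a^{(j)}$. We use the same
notation on~$F$. On words, $\varphi_j$ is strictly order-preserving and
multiplies lengths by~$\ell$.

\subsection*{The rules}
Let $\mathcal{R}_e$ be the least set that contains the \emph{basic} rules
below and that contains $\varphi_j(W)\to\varphi_j(P)$, for all~$j$, whenever
it contains $W\to P$.
\begin{itemize}
\item[(B1)] $\mathsf{k}_n\to$ the element of $K$ with number $n$.
\item[(B2)] $w\to w'$, whenever $w$ is a product of generators of $H$ and
$w'\neq w$ is the least such product with the same value in~$H$.
\item[(B3)] For all $y,y',y''\in Y$,
\begin{gather*}
\rb\,\mathsf{f}\to(\square,\square)\,\rb,\qquad
y\,(y',y'')\to(y,y')\,T(y,y',y''),\\
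\lb\,(y',y'')\to\lb\,T(\lb,y',y'').
\end{gather*}
\item[(B4)] For all $j$ and all $a\in\Sigma$,
\begin{align*}
\rb\,\xi_j^0&\to\xi_j^0,&\lb\,\xi_j^3&\to1,\\
\bar a\,\xi_j^0&\to\xi_j^0,&\#\,\xi_j^0&\to\xi_j^0+\xi_j^1,&
\square\,\xi_j^0&\to\xi_j^0,\\
\bar a\,\xi_j^1&\to\xi_j^1a^{(j)},&\#\,\xi_j^1&\to\xi_j^2,&
\flag\,\xi_j^1&\to\xi_j^3,\\
\bar a\,\xi_j^2&\to\xi_j^2,&\#\,\xi_j^2&\to\xi_j^2,&
\flag\,\xi_j^2&\to\xi_j^3,
\end{align*}
and $y\,\xi_j^i\to0$ in all remaining cases with $y\in Y\cup\{\lb\}$.
\item[(B5)] $\lb\gamma_N\rb\to0$, for all $N<\go$.
\item[(B6)] For all $w,w'\in\Sigma^*$ with $w$ irreducible for
$\mathcal{R}_e$, the rule $\su_{w'}\varphi_0(w)\sv\to1$ if $w'=w$, and
$\su_{w'}\varphi_0(w)\sv\to0$ otherwise.
\end{itemize}
In each rule, the words on the right are smaller than the word on the left.
The left side of (B6) is longer than~$w$, so the set of left sides is well
defined, and decidable, by recursion on length. The set $\mathcal{R}_e$ can
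be enumerated, uniformly in~$e$.

The rules (B3) reduce $\lb\gamma_N\rb\mathsf{f}$ to $\lb\gamma_{N+1}\rb$.
Under (B4), the head crosses the tape from right to left and selects one
monomial, which it copies while in state~$1$. It survives only if it has
met~$\flag$. Therefore,
\begin{equation}\label{Eq:Eval}
\lb\gamma_N\rb\xi_j^0\text{ reduces to }\varphi_j(r_N),
\end{equation}
where $r_N=w_1+\dots+w_k$ if the tape at time $N$ is \eqref{Eq:Print}, and
$r_N=0$ if it does not contain~$\flag$.

Let $\mathcal{N}_e$ consist of $0$ and all those $r\in F$ that can be
written, in $K\langle\Sigma\rangle$, as a $K$-linear combination of elements
$X(W-P)X'$, with $W\to P$ in $\mathcal{R}_e$ and $XWX'$ of length at most
$\deg r$. This set is r.e., uniformly in~$e$. By the Recursion Theorem,
\emph{we may fix $e$ such that $\mathcal{W}_e=\mathcal{N}_e$}. Let $B$ be the
quotient of $K\langle\Sigma\rangle$ by $\mathcal{R}_e$. Each $\varphi_j$
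induces an endomorphism of~$B$.

\begin{lemma}\label{L:Basis}
The irreducible words form a $K$-basis of~$B$, which each $\varphi_j$ maps
injectively into itself. The canonical map $F\to B$ is onto, with
kernel~$\mathcal{W}_e$.
\end{lemma}

\begin{proof}
We show, by induction on the length of~$U$, that every ambiguity $U$ is
resolvable. The left side of a non-basic rule is a product of symbols
$a^{(j)}$ for a single~$j$. So if neither rule is basic, then $U$ is the
image under some $\varphi_j$ of a shorter ambiguity~$U'$, and we are done
because $\varphi_j[I_{U'}]\subseteq I_U$. If exactly one rule is basic, then
it is of type (B6), and the other left side occurs in $\varphi_0(w)$. This
contradicts the irreducibility of~$w$.

Suppose that both rules are basic. If both are of type (B2), then the two
results reduce to the same word. Each left side in (B3) and (B4) consists of
a symbol that is not a head followed by a head. So the only other ambiguities
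are $\lb\gamma_N\rb\mathsf{f}$ and $\lb\gamma_N\rb\xi_j^0$, and in both the
rule (B5) gives~$0$. In the first, the other result reduces to
$\lb\gamma_{N+1}\rb$ and then to~$0$. In the second, it reduces to
$\varphi_j(r_N)$. Now $r_N\in\mathcal{N}_e$ by the choice of~$e$, and
$\deg r_N\leq N$. Hence $\varphi_j(r_N)$ is a combination of elements
$X(W-P)X'$ with $XWX'$ of length at most $\ell N$. As $U$ is longer than
that, $\varphi_j(r_N)\in I_U$.

So the Diamond Lemma applies. A left side occurring in $\varphi_j(w)$ is the
image of one occurring in~$w$, thus $\varphi_j$ preserves irreducibility. By
(B1), $F\to B$ is onto. Since reductions do not increase lengths, its kernel
is~$\mathcal{N}_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Ring}}]
Let $A$ be the algebra with generators $\Sigma$, $d_j$, $d_j^*$ and the
following finitely many relations: the rules (B3) and (B4), read as
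equations; $\lb\gamma_0\rb=0$; and
\[
d_i^*d_j=\delta_{ij},\qquad\sum_jd_jd_j^*=1,\qquad
ad_j=d_j\varphi_j(a)\quad(a\in\Sigma).
\]
In $A$ we have $\lb\gamma_N\rb=\lb\gamma_0\rb\mathsf{f}^N=0$. So, by
\eqref{Eq:Eval}, $\varphi_j(r)=0$ for all $r\in\mathcal{W}_e$ and all~$j$,
and then
\[
r=\sum_jrd_jd_j^*=\sum_jd_j\varphi_j(r)d_j^*=0.
\]
By Lemma~\ref{L:Basis}, we obtain a homomorphism $B\to A$, and $A$ is the
algebra obtained from $B$ by adjoining the $d_j$, $d_j^*$ with the displayed
relations. We do not distinguish elements of $B$ from their images. Observe
that $bd_j=d_j\varphi_j(b)$ and $d_j^*b=\varphi_j(b)d_j^*$ for all $b\in B$.
For a sequence $\sigma=j_1\cdots j_n$, put $d_\sigma=d_{j_1}\cdots d_{j_n}$,
$d_\sigma^*=d_{j_n}^*\cdots d_{j_1}^*$, and
$\varphi_\sigma=\varphi_{j_n}\circ\dots\circ\varphi_{j_1}$.

Let $I\in\Inv K$. The $\varphi_j$ act on $B/IB$. Let $V_n$ be the direct sum
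of copies of $B/IB$ indexed by the sequences $\sigma$ of length~$n$, and
write $\langle\sigma,b\rangle$ for the element $b$ of the copy~$\sigma$. Let
$V$ be the direct limit of the $V_n$ under
$\langle\sigma,b\rangle\mapsto\langle\sigma0,\varphi_0(b)\rangle$. The
formulas
\[
d_j\langle\sigma,b\rangle=\langle j\sigma,b\rangle,\qquad
d_j^*\langle i\sigma,b\rangle=\delta_{ij}\langle\sigma,b\rangle,\qquad
b'\langle\sigma,b\rangle=\langle\sigma,\varphi_\sigma(b')b\rangle
\]
make $V$ an $A$-module. It is annihilated by~$I$. On the other hand, if
$k\in K\setminus I$, then $k\langle\varnothing,1\rangle\neq0$, because
$\varphi_0(k)=k$ and the empty word belongs to the basis of~$B$. Taking
$I=\{0\}$, we see that $K$ embeds into~$A$; in general, $AIA\cap K=I$.

Conversely, let $J\in\Id A$. As $\alpha_j(k)=d_j^*kd_j$ for $k\in K$, the
ideal $I=J\cap K$ is invariant. Every $y\in A$ is a sum of elements
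$d_\sigma bd_\rho^*$. So there is $n$ such that for each $\rho$ of
length~$n$, we can write $yd_\rho=\sum_\sigma d_\sigma b_\sigma$, where
$\sigma$ ranges over all sequences of length less than some $M>n$ and
$b_\sigma\in B$. Put $\theta=10^M$. No sequence $\sigma\theta$ is a prefix of
another, hence
\begin{equation}\label{Eq:Extract}
d_{\sigma\theta}^*\,y\,d_{\rho\theta}=\varphi_\theta(b_\sigma)
=\varphi_0(b'_\sigma)
\end{equation}
for an element $b'_\sigma\in B$ with the same nonzero coefficients
as~$b_\sigma$ (recall that $\alpha_0=\alpha_1=\mathrm{id}_K$). Moreover, by
(B6),
\begin{equation}\label{Eq:Coeff}
\su_w\varphi_0(b)\sv\text{ is the coefficient of $w$ in $b$, for all
$b\in B$ and all irreducible }w.
\end{equation}
If $y\in J$, it follows that all coefficients of all the $b_\sigma$ lie
in~$I$, so $y=\sum_\rho yd_\rho d_\rho^*$ lies in $AIA$. This proves (i).

Let $y$ be central modulo~$J$. By \eqref{Eq:Extract} with $\sigma=\rho$, we
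get $y\equiv\varphi_0(b'_\rho)$. Since $\su_\varnothing\sv=1$, also
$y\equiv\su_\varnothing y\sv\equiv\su_\varnothing\varphi_0(b'_\rho)\sv\in K$.
This proves (ii).

By (B2), $H$ maps to the units of~$B$, and distinct elements go to distinct
irreducible words $w$, $w'$. By \eqref{Eq:Coeff},
$\su_wd_0^*(w-w')d_0\sv=1$. This proves (iii).
\end{proof}

\section{A finitely presented central simple algebra with infinite
sums}\label{S:C}

We need an algebra $C$ with elements $z,s,b,z^*,s^*,b^*$ and an
endomorphism~$\tau$ such that, with $e=zz^*+ss^*$,
\begin{gather}
\begin{gathered}
z^*z=b^*b=1,\qquad s^*s=e,\qquad e+bb^*=1,\\
g^*h=0\quad\text{for distinct }g,h\in\{z,s,b\},
\end{gathered}\label{Eq:CK}\\
\tau(x)=zxz^*+s\tau(x)s^*+b\tau^2(x)b^*\quad\text{for all }x\in C.
\label{Eq:Tau}
\end{gather}
The relations \eqref{Eq:CK} imply that $ez=z$, $es=se=s$, $eb=0$, and,
symmetrically, $z^*e=z^*$, $s^*e=es^*=s^*$, $b^*e=0$. In particular, $sb=0$,
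and the right side of \eqref{Eq:Tau} commutes with~$e$. The first two terms
of \eqref{Eq:Tau} will provide infinite sums. The third is there to make $C$
finitely presented, in the manner of Thompson's group~$F$.

\begin{lemma}\label{L:Cexists}
There is a nonzero finitely presented algebra $C$ with \eqref{Eq:CK} and
\eqref{Eq:Tau}, generated by the six elements above and their images
under~$\tau$.
\end{lemma}

\begin{proof}
Let $F'$ be the free algebra on the twelve generators $g$ and $g'$, for $g$
among $z,s,b,z^*,s^*,b^*$. Define an endomorphism $\tau$ of $F'$ by
$\tau(g)=g'$ and $\tau(g')=b^*g'b$. Let $\Phi$ consist of the relators
\eqref{Eq:CK} and of the twelve instances of \eqref{Eq:Tau} where $x$ is a
generator. Let $C$ be the quotient of $F'$ by $\Phi\cup\tau[\Phi]$.

The elements $x\in F'$ for which \eqref{Eq:Tau} holds in $C$ form a subspace
containing~$1$. It is closed under products: if it contains $x$ and $y$, then
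$\tau(y)$ commutes with~$e$, so
$s\tau(x)s^*s\tau(y)s^*=s\tau(xy)s^*$. Hence it is all of~$F'$. It follows
that $\tau^2(x)=b^*\tau(x)b$ in~$C$, for all $x\in F'$. Thus $\tau^2[\Phi]$
vanishes in~$C$, and $\tau$ induces an endomorphism of~$C$.

Let $\mathbb{T}$ be the set of all finite ordered binary trees with leaves
labeled by natural numbers. Identify a one-leaf tree with its label. Let $V$
be the vector space with basis $\mathbb{T}^{\go}$. Let $z$ prefix a sequence
with~$0$. Let $s$ increase the first term by one if that term is a number,
and give zero otherwise. Let $b$ merge the first two terms into one tree. Let
$z^*$, $s^*$, $b^*$ be the inverse partial maps, extended by zero. Since
$V=\FF\mathbb{T}\otimes V$, we can put $\tau(x)=1\otimes x$ for each
operator~$x$. Then \eqref{Eq:CK} and \eqref{Eq:Tau} hold. We get a
representation of $F'$ that commutes with $\tau$ and kills~$\Phi$, so
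$C\neq0$.
\end{proof}

We fix this algebra $C$. From \eqref{Eq:Tau} we obtain, for all $x\in C$,
\begin{equation}\label{Eq:Comm}
\begin{aligned}
\tau(x)z&=zx,&\tau(x)s&=s\tau(x),&\tau(x)b&=b\tau^2(x),\\
z^*\tau(x)&=xz^*,&s^*\tau(x)&=\tau(x)s^*,&b^*\tau(x)&=\tau^2(x)b^*.
\end{aligned}
\end{equation}

\begin{lemma}\label{L:Compress}
Let $V$ be a vector space and let $y$ be a nonzero element of the
$C$-bimodule $V\otimes C$. Then $uyv=a\otimes1$ for some $u,v\in C$ and some
nonzero $a\in V$.
\end{lemma}

\begin{proof}
Write $x_i=\tau^i(x)$. The letters $g$ and $h$ range over $\{z,s,b\}$. Let
$P$ be the monoid generated by all the~$g_i$, and $C^+$ its linear span. A
\emph{cover} is a finite subset of $P$ that generates $C$ as a right ideal.
Examples are $\{1\}$ and $\{z_i,s_i,b_i\}$. If $U$ and all the $U_\beta$, for
$\beta\in U$, are covers, then so is $\bigcup_{\beta\in U}\beta U_\beta$.

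Call $x\in C$ \emph{tame} if for each $p\in P$ there is a cover $U$ with
$xpU\subseteq C^+$. By successive refinements, one cover can be found for any
finitely many pairs $\langle x,p\rangle$ with $x$ tame. It follows that sums
and products of tame elements are tame. The elements of $P$ are tame. Put
$\Delta_i=\{0,1,e_i,z_i^*,s_i^*,b_i^*\}$ and $\Delta=\bigcup_i\Delta_i$. For
$d\in\Delta_i$ we have $dh_i\in\{0,1,e_i,h_i\}$, while $dh_j\in P\Delta$ for
$j\neq i$, by \eqref{Eq:Comm}. Hence $\Delta P\subseteq P\Delta$. Moreover,
$dg_ih_i\in P\cup\{0\}$ for $d\in\Delta_i$, and the products $g_ih_i$ form a
cover. So the elements of $\Delta$ are tame, and thus so are all elements
of~$C$.

Consequently, there is $\beta\in P$ with $0\neq y\beta\in V\otimes C^+$. By
\eqref{Eq:Comm}, a factor $h_jg_i$ with $j>i$ can be rewritten as
$g_ih_{j'}$, which lowers the sequence of indices lexicographically. So every
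nonzero element of $P$ has the form
\[
p=w^{(0)}\tau(w^{(1)})\cdots\tau^k(w^{(k)}),
\]
where the $w^{(i)}$ are words in $z,s,b$, possibly empty, without the
factor~$sb$. Write $y\beta$ as a sum of terms $a\otimes p$, with $a\neq0$,
over distinct tuples $\langle w^{(0)},\dots,w^{(k)}\rangle$ with a
common~$k$. Let $n$ exceed the lengths of all the $w^{(i)}$ involved. By
\eqref{Eq:Comm},
\[
p\,(s^nz)^kz=w^{(0)}s^nz\,w^{(1)}s^nz\cdots s^nz\,w^{(k)}z.
\]
The word on the right determines the tuple, as the displayed factors $s^nz$
are its only such factors. Let $M$ exceed the lengths of all these words, and
append $b^Mz$ to each. The resulting words $W$ avoid $sb$ and end with~$z$,
and none is a prefix of another. Denote by $W^*$ the product of the starred
letters of $W$ in reverse order. By \eqref{Eq:CK}, $W^*W=1$, and $W^*W'=0$
for distinct such words $W$, $W'$. So we can take $v=\beta(s^nz)^kzb^Mz$ and
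$u=W^*$, for any one of them.
\end{proof}

\begin{corollary}\label{C:Tensor}
For every algebra $A$, the map $I\mapsto I\otimes C$ is an isomorphism from
$\Id A$ onto $\Id(A\otimes C)$, and $A\otimes C$ has the same center as~$A$.
\end{corollary}

\begin{proof}
Let $J\in\Id(A\otimes C)$ and $I=\{a\in A\mid a\otimes1\in J\}$. By
Lemma~\ref{L:Compress}, the image of $J$ in $(A/I)\otimes C$ is zero, so
$J=I\otimes C$. Next, let $x$ be central in~$C$. Lemma~\ref{L:Compress},
applied to $\langle x,1\rangle\in\FF^2\otimes C$, yields $u$, $v$ such that
$xuv$ and $uv$ lie in $\FF$ and are not both zero. Thus $uv=1$ and
$x\in\FF$. So the center of $C$ is~$\FF$, and the second statement follows.
\end{proof}

\section{Representing ideal lattices as normal subgroup lattices of Steinberg
groups}\label{S:St}

In this section, $A$ is an arbitrary algebra, $R=A\otimes C$,
$\Gamma=\St_4(R)$, and $\pi\colon\Gamma\to\EL_4(R)$ is the canonical map. We
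extend $\tau$ to $R$ as $\mathrm{id}_A\otimes\tau$, so that \eqref{Eq:Tau}
holds for all $x\in R$.

An \emph{isometry} is an element $u\in R$ with a chosen left inverse~$u^*$.
Isometries $u$ and $v$ are \emph{orthogonal} if $u^*v=v^*u=0$. An idempotent
$p$ is \emph{large} if $vpu=1$ for some $u,v\in R$; equivalently, there is an
isometry $u$ with $pu=u$ and $u^*p=u^*$. We call $p$ \emph{small} if $1-p$ is
large. As usual, $p\leq q$ means that $pq=qp=p$. We denote by $\Gamma(p)$ the
subgroup generated by all $x_{ij}(r)$ with $r\in pRp$, and we put
\[
\GL(p)=\{g\in\GL_4(R)\mid g-1\in\Mat_4(pRp)\}.
\]

\begin{lemma}\label{L:Chain}
Let $X\subseteq R$ be finite and let $n\geq1$. There are idempotents
$p_0\leq\dots\leq p_n$ such that $p_0$ and $p_n-p_{n-1}$ are large, $p_n$ is
small, and $rp_{k-1}$, $p_{k-1}r\in p_kRp_k$ whenever $r\in X$ and
$1\leq k\leq n$.
\end{lemma}

\begin{proof}
Write the elements of $X$ as sums of terms $a\otimes c$, with $c$ a product
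of generators of~$C$. By \eqref{Eq:Comm}, for each such $c$ there is an
integer $d(c)$ such that $c\tau^i(x)=\tau^{i+d(c)}(x)c$ for all $x\in C$ and
all large~$i$. Let $d\geq1$ bound all the $|d(c)|$. The idempotents
$q_i=\tau^i(zz^*)$ commute, by \eqref{Eq:Comm}. For $M$ large enough, put
\[
p_k=\prod\bigl(q_i\bigm|\ |i-M|\leq(n-k)d\bigr).
\]
Any translate by at most $d$ of the interval defining $p_{k-1}$ contains the
interval defining~$p_k$. This gives the last statement.

As $q_iz^t=z^t$ for $i<t$, the isometry $u=\tau^{M-nd}(z^{2nd+1})$ satisfies
$p_0u=u$. Furthermore, $p_n=q_M$ annihilates $\tau^M(b)$. Finally,
$u=\tau^M(zb)$ satisfies $q_Mu=u$ and $q_{M+1}u=0$, thus
$(p_n-p_{n-1})u=u$.
\end{proof}

The next lemma holds over any algebra; compare with~\cite{OAI}.

\begin{lemma}\label{L:Corners}
Let $p$ and $q$ be orthogonal idempotents of~$R$.
\begin{itemize}
\item[(i)] The groups $\Gamma(p)$ and $\Gamma(q)$ commute.
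\item[(ii)] Let $a\in qRp$ and $a'\in pRq$ with $a'a=p$ and $aa'=q$. Then
$c=1+p+q+a+a'$ satisfies $c^2=1$ and $crc=ara'$ for $r\in pRp$, and there is
an inner automorphism of $\Gamma$ sending each $x_{ij}(r)$ to $x_{ij}(crc)$.
\item[(iii)] If $p$ is small, then some element of $\EL_4(R)$ conjugates
$\GL(p)$ into the group of matrices $\diag(1,g)$, $g\in\GL_3(R)$.
Furthermore, $\Gamma(p)\cap\ker\pi$ is central in~$\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The only case not covered by the defining relations is that of
$x_{ij}(r)$ and $x_{ji}(r')$, with $r\in pRp$ and $r'\in qRq$. There, write
$x_{ji}(r')=[x_{jk}(r'),x_{ki}(q)]$.

For a set $J$ of indices, let $\Gamma_J$ be generated by all $x_{ij}(r)$ with
$i,j\in J$. If $k\notin J$, then $\Gamma_J$ normalizes the abelian groups
$\prod_{i\in J}x_{ik}(R)$ and $\prod_{i\in J}x_{ki}(R)$, on which $\pi$ is
one-to-one. So its action on them can be computed with matrices. Call a
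generator $x_{ij}(r)$ \emph{mixed} if exactly one of $i$, $j$ lies in
$\{1,2\}$. Each of the groups $\Gamma$, $\Gamma(p)$ is generated by its mixed
generators.

(ii) The equations are immediate. By Whitehead's Lemma, $\diag(c,c,1,1)$ and
$\diag(1,1,c,c)$ lift to $\Gamma_{\{1,2\}}$ and $\Gamma_{\{3,4\}}$. The
product of the lifts acts as required on mixed generators, hence on all
generators.

(iii) Choose an isometry $u$ with $pu=u^*p=0$, and put $a=up$, $a'=pu^*$, and
$h=x_{21}(a)x_{12}(a')x_{21}(a)$. Then $\pi(h)$ is an involution, with upper
left block
\[
\begin{pmatrix}1+p&a'\\a&1+aa'\end{pmatrix}.
\]
Its first row is annihilated by $p$ on the right, and its first column by $p$
on the left. This gives the first statement. It follows that $h$ conjugates
the mixed generators of $\Gamma(p)$, hence all of $\Gamma(p)$, into
$\Gamma_{\{2,3,4\}}$. An element of $\Gamma_{\{2,3,4\}}\cap\ker\pi$ commutes
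with all $x_{i1}(r)$ and $x_{1i}(r)$, so it is central.
\end{proof}

An additive and multiplicative map $\theta\colon R\to R$, unital or not,
induces endomorphisms $x_{ij}(r)\mapsto x_{ij}(\theta(r))$ of $\Gamma$ and
$g\mapsto1+\theta(g-1)$ of $\GL_4(R)$. We denote both by~$\theta$; they
commute with~$\pi$. This applies to the map $\iota_u\colon r\mapsto uru^*$,
for an isometry~$u$. Note that $\iota_u\circ\iota_v=\iota_{uv}$.

\begin{lemma}\label{L:Swindle}\hfill
\begin{itemize}
\item[(i)] The map $\iota_{zz}$ sends $\ker\pi$ to $\{1\}$, and $\GL_4(R)$
into $\EL_4(R)$.
\item[(ii)] If $p$ is small, then $\pi$ is one-to-one on $\Gamma(p)$.
\item[(iii)] If $p$ and $q$ are orthogonal and $q$ is large, then
$\GL(p)\subseteq\pi[\Gamma(p+q)]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\nu(r)=e\tau(r)$, $w=s+bbb^*$, and $w^*=s^*+bb^*b^*$. Then $\nu$ is
multiplicative, $w$ is an isometry orthogonal to~$z$, and \eqref{Eq:Tau}
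gives
\[
\nu(r)=\iota_z(r)+\iota_w(\nu(r))\quad\text{for all }r\in R.
\]
Let $g$ be in $\Gamma$ or in $\GL_4(R)$, and put $g'=\nu(g)$. Using
Lemma~\ref{L:Corners}(i) in the first case, we get
$g'=\iota_z(g)\iota_w(g')$. Applying $\iota_z$ yields
\begin{equation}\label{Eq:Swindle}
\iota_{zz}(g)=\iota_z(g')\iota_{zw}(g')^{-1}
=\bigl(\iota_z(g')\iota_b(g')^{-1}\bigr)
\bigl(\iota_b(g')\iota_{zw}(g')^{-1}\bigr).
\end{equation}
Both $z$ and $zw$ are orthogonal to~$b$. So it suffices to study
$\iota_u(g')\iota_v(g')^{-1}$ for orthogonal isometries $u$ and~$v$.

If $g'\in\ker\pi$, then $\iota_u(g')$ is central by
Lemma~\ref{L:Corners}(iii), and conjugate to $\iota_v(g')$ by
Lemma~\ref{L:Corners}(ii) with $a=vu^*$. So the two are equal. If
$g'\in\GL_4(R)$, then $\iota_u(g')\iota_v(g')^{-1}$ is the image of
$\diag(g',g'^{-1})\in\EL_8(R)=\EL_4(\Mat_2(R))$ under the map induced by
\[
\Mat_2(R)\to R,\qquad
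X\mapsto\begin{pmatrix}u&v\end{pmatrix}X\begin{pmatrix}u^*\\v^*\end{pmatrix}.
\]
So it belongs to $\EL_4(R)$.

(ii) Let $u$ be an isometry with $pu=u^*p=0$. By Lemma~\ref{L:Corners}(ii)
with $a=uzzp$, each $g\in\Gamma(p)\cap\ker\pi$ is conjugate to
$\iota_u(\iota_{zz}(g))=1$.

(iii) Let $u$ be an isometry with $qu=u$ and $u^*q=u^*$, and let
$g\in\GL(p)$. By (i), $\iota_{uzz}(g)\in\pi[\Gamma(q)]$. This matrix is the
conjugate of $g$ by $\diag(c,c,c,c)$, where $c$ is the involution attached to
$a=uzzp$ in Lemma~\ref{L:Corners}(ii). As $c-1\in(p+q)R(p+q)$, Whitehead's
Lemma for that ring shows that $\diag(c,c,c,c)\in\pi[\Gamma(p+q)]$.
\end{proof}

\begin{theorem}\label{T:K2}
For every algebra $A$, the map
$\pi\colon\St_4(A\otimes C)\to\EL_4(A\otimes C)$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $g=g_m\cdots g_1\in\ker\pi$, where each $g_k$ is a generator, with
coefficient~$r_k$. Apply Lemma~\ref{L:Chain} to $\{r_1,\dots,r_m\}$ and
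$n=m+1$. We claim that
\[
g_k\cdots g_1\in\Gamma(p_k)\,\Gamma(1-p_0)\quad\text{for all }k\leq m.
\]
Indeed, put $r''=(1-p_{k-1})r_k(1-p_{k-1})$. Then $r_k-r''\in p_kRp_k$, so
$g_k=g'g''$ with $g'\in\Gamma(p_k)$ and $g''\in\Gamma(1-p_{k-1})$. Since
$g''$ commutes with $\Gamma(p_{k-1})$ and lies in $\Gamma(1-p_0)$, the claim
follows by induction.

So $g=hh'$ with $h\in\Gamma(p_m)$ and $h'\in\Gamma(1-p_0)$. The matrix
$\pi(h)=\pi(h')^{-1}$ lies in $\GL(p_m)\cap\GL(1-p_0)=\GL(p_m-p_0)$. As
$p_n-p_m$ is large, Lemma~\ref{L:Swindle}(iii) provides
$f\in\Gamma(p_n-p_0)$ with $\pi(f)=\pi(h)$. Both $p_n$ and $1-p_0$ are small.
Hence, by Lemma~\ref{L:Swindle}(ii), $h=f$ and $h'=f^{-1}$, so $g=1$.
\end{proof}

\begin{lemma}\label{L:Transv}
Suppose that $1$ is the only central unit of~$A$. Then every nontrivial
normal subgroup $N$ of $\EL_4(R)$ contains a nontrivial elementary matrix.
\end{lemma}

\begin{proof}
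We identify $\Gamma$ with $\EL_4(R)$. Let $g\in N\setminus\{1\}$, and apply
Lemma~\ref{L:Chain}, with $n=1$, to the entries of $g$ and~$g^{-1}$. If $g$
fails to commute with some $x_{ij}(r)$, where $r\in p_0Rp_0$, then their
commutator is a nontrivial element of $N\cap\GL(p_1)$. Otherwise $g$ commutes
with the ring $\Mat_4(p_0Rp_0)$, so $gp_0=p_0g$ is a central unit of that
ring. Since $Rp_0R=R$, that ring is Morita equivalent to~$R$, so by
Corollary~\ref{C:Tensor} its center is isomorphic to the center of~$A$. Hence
$gp_0=p_0$, that is, $g\in\GL(1-p_0)$.

In both cases, $N$ meets $\GL(p)$ nontrivially for some small~$p$. By
Lemma~\ref{L:Corners}(iii), $N$ contains a matrix $\diag(1,h)$ with $h\neq1$.
Its commutator with a suitable $x_{j1}(1)$ is a product
$\prod_{i\neq1}x_{i1}(y_i)$ with some $y_i\neq0$. The commutator of
$x_{ki}(1)$, where $k\notin\{1,i\}$, with this product is $x_{k1}(y_i)$.
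\end{proof}

\begin{theorem}\label{T:Group}
Let $A$ be an algebra in each quotient of which $1$ is the only central unit,
and put $G=\St_4(A\otimes C)$. Then
\[
I\mapsto N_I=\ker\bigl(G\to\St_4((A/I)\otimes C)\bigr)
\]
is an isomorphism from $\Id A$ onto $\NSub G$. If $A$ is finitely presented
\textup{(}resp., finitely generated\textup{)}, then so is~$G$.
\end{theorem}

\begin{proof}
By the defining relations, $N_I$ is the normal closure of all $x_{ij}(r)$
with $r\in I\otimes C$, and it contains no other generator. So
$I\mapsto N_I$ is an order-embedding. Let $N\in\NSub G$. By the commutator
relations, $\{r\in R\mid x_{ij}(r)\in N\}$ is an ideal of $R$ that does not
depend on $i$ and~$j$. By Corollary~\ref{C:Tensor}, it equals $I\otimes C$
for some~$I$. Then $N/N_I$ is a normal subgroup of $\St_4((A/I)\otimes C)$
that contains no nontrivial generator. By Theorem~\ref{T:K2} and
Lemma~\ref{L:Transv}, both applied to $A/I$, it is trivial.

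If $A$ is finitely presented, then so is the ring $A\otimes C$, and the
Krsti\'c--McCool Theorem applies. A finitely generated algebra is a quotient
of a finitely presented one, whence the remaining statement.
\end{proof}

\section{Proof of the Main Theorem and some consequences}\label{S:Main}

\begin{proof}[Proof of the Main Theorem]
Each of (i)--(iii) implies (iv), by Proposition~\ref{P:Nec}. Assume (iv).
Theorem~\ref{T:Bool} gives a recursively presented Boolean ring $K$ with
endomorphisms such that $\Inv K\cong D$. Let $A$ be the finitely presented
algebra that Theorem~\ref{T:Ring} associates with $K$ and~$H$. Then
$\Id A\cong D$, which is (ii).

As in~\cite{RTW}, view $A$ as a right module over the finitely presented ring
$A^{\mathrm{op}}\otimes A$, so that its submodules are its ideals. This
module is generated by~$1$, subject to the relations $x\cdot1=1\cdot x$ for
$x$ in a finite generating set of~$A$. This gives (iii).

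The center of each quotient of $A$ embeds into a Boolean ring, so its only
unit is~$1$. By Theorem~\ref{T:Group}, $G=\St_4(A\otimes C)$ is finitely
presented and $\NSub G\cong D$. This gives (i).

Finally, identify $G$ with $\EL_4(A\otimes C)$. By Lemma~\ref{L:Swindle}(i),
the formula $h\mapsto\iota_{zz}(\diag(h,1,1,1))$ defines a homomorphism from
$H$ to~$G$. By Theorem~\ref{T:Ring}(iii), it is one-to-one modulo $N_I$ for
every proper ideal~$I$. Hence its image is the required copy of $H$ as soon
as $D$ has at least two elements. (If $D$ has only one element, then $G$ is
trivial; this degenerate case is to be excluded from the last sentence of the
theorem.)
\end{proof}

\begin{corollary}\label{C:Latt}
Every recursively presented bounded distributive lattice is isomorphic to the
lattice of all finitely generated normal subgroups of some finitely presented
group.
\end{corollary}

For example, the countable atomless Boolean algebra yields a nontrivial
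finitely presented group in which the normal closure of every finite set is a
direct factor, while no nontrivial direct factor is directly indecomposable.
The Lindenbaum algebra of a recursively axiomatized first-order theory $T$
yields a finitely presented group whose normal subgroups form the same
lattice as the deductively closed extensions of~$T$ in the language of~$T$.

\begin{corollary}\label{C:Chain}
An algebraic chain is isomorphic to the normal subgroup lattice of a finitely
presented group if{f} its unit is compact and its compact elements form a
recursively presented semilattice. In particular, the chain of all ordinals
$\beta\leq\alpha$ occurs if{f} $\alpha$ is either zero or a recursive
successor ordinal.
\end{corollary}

\begin{proof}
If $a\vee b=1$ in a chain, wait until either $a=1$ or $b=1$ is enumerated,
and return the other element. This computes comaximal meets. In a chain of
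ordinals, the compact elements are zero and the successors. It remains to
recall that an arithmetical well-ordering has recursive order type,
see~\cite{Roge}.
\end{proof}

Leaving out all references to recursiveness, we obtain a result about finite
generation.

\begin{theorem}\label{T:FinGen}
A distributive algebraic lattice is isomorphic to the ideal lattice of a
finitely generated ring if{f} its semilattice of compact elements is
countable and has comaximal meets. Every such lattice is isomorphic to the
normal subgroup lattice of a finitely generated group.
\end{theorem}

\begin{proof}
Let $I$ and $J$ be finitely generated ideals of a finitely generated
ring~$A$, with $I+J=A$. There is a finitely presented ring $A'$ mapping
onto~$A$, with finitely generated ideals $I'$, $J'$ mapping onto $I$, $J$ and
such that $I'+J'=A'$. Then $I\cap J=IJ+JI$ is the image of
$I'J'+J'I'=I'\cap J'$, which is finitely generated by
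Proposition~\ref{P:Nec}. The other conditions are obviously necessary.

Conversely, take $K$ from Theorem~\ref{T:Bool}, with any numbering. Carry out
the construction of Section~\ref{S:Ring}, for $H$ trivial, without the
machine and the rules (B3)--(B5). The irreducible words still form a basis
of~$B$, and $\Sigma$ still generates~$B$. Define $A$ by adjoining the $d_j$,
$d_j^*$ to~$B$, with the same relations as before. Then $A$ is finitely
generated, and the proofs of Theorem~\ref{T:Ring}(i,ii) apply without change.
Theorem~\ref{T:Group} provides the group.
\end{proof}

\section{Open problems}

For normal subgroups $M$, $N$ of a group $G$ with $MN=G$, the intersection
$M\cap N$ may be larger than $[M,N]$. So the first half of the proof of
Theorem~\ref{T:FinGen} has no direct analogue for groups.

\begin{problem}
Characterize the distributive normal subgroup lattices of finitely generated
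groups.
\end{problem}

For the two-element lattice, the group in the Main Theorem can be taken of
type $F_\infty$, according to~\cite{OAI2}.

\begin{problem}
Does every distributive semilattice with RCM arise from a group of
type~$F_\infty$?
\end{problem}

By \cite{RTW}, every countable distributive \jzs\ is the semilattice of
finitely generated $\ell$-ideals of a lattice-ordered group. Our groups have
torsion, so they say nothing about the following.

\begin{problem}
Which distributive algebraic lattices are $\ell$-ideal lattices of finitely
presented lattice-ordered groups?
\end{problem}

\end{document}
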